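\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\operatorname{H}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ok}{\operatorname{Ok}}
\newcommand{\KNY}{\operatorname{KNY}}
\newcommand{\FZ}{\operatorname{FZ}}
\newcommand{\pain}[1]{\text{P}_{\mathrm{#1}}}
\numberwithin{equation}{section}

\begin{document}
\title{All birational transformations between quantum Hamiltonian forms of the third Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
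We classify the birational transformations between Hamiltonian forms of the third Painlev\'e equation with noncommuting canonical variables, for every value of the Planck constant and of the parameters, including the degenerate cases. Even if an algebraic change of time is allowed, every such transformation is composed of the standard identifications and explicit B\"acklund transformations. Moreover, every rational transformation that preserves the Planck constant is invertible.
\end{abstract}

\section{Introduction}

The third Painlev\'e equation is
\begin{equation}
\pain{III}:\quad \frac{d^2x}{dt^2}=\frac1x\left(\frac{dx}{dt}\right)^2-\frac1t\frac{dx}{dt}+\frac{\alpha x^2+\beta}{t}+\gamma x^3+\frac{\delta}{x}.
\end{equation}
We assume that $(\alpha,\gamma)\ne(0,0)$ and $(\beta,\delta)\ne(0,0)$, since otherwise it is solvable by quadratures. Its surface type is $D_6^{(1)}$, $D_7^{(1)}$ or $D_8^{(1)}$ according as none, one or both of $\gamma,\delta$ vanish \cite{Sak,OKSO}.

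Filipuk, Lig\c{e}za and Stokes \cite{FLS} gave explicit birational transformations between the Hamiltonian forms of $\pain{III}$ due to Okamoto \cite{Ok}, Kajiwara--Noumi--Yamada (KNY) \cite{KNY} and Filipuk--\.Zo\l\c{a}dek \cite{FZ}; see also \cite{DFLS}. We extend their formulas to canonical variables with commutator $\hbar$, which is a short calculation. Our main result, Theorem~\ref{thm:main}, then determines \emph{all} birational transformations between these systems. It makes no genericity assumption on $\hbar$ or on the parameters, and it does not assume that a transformation has a classical limit. As a consequence, we find exactly when two systems are equivalent and when the transformations of \cite{FLS} are unique.

Quantum Painlev\'e equations and their affine Weyl group symmetries were constructed by Nagoya and his collaborators \cite{JNS,Nag,NY}. Ueno \cite{Ueno} characterised the Hamiltonians by holomorphy, and Bonelli, Shchechkin and Tanzini \cite{BST} recently described the symmetries on tau functions. We are not aware of an earlier proof, for any quantum Painlev\'e equation, that there are no further transformations. For commuting variables, results of this kind are due to Freitag and Nagloo \cite{FN} for generic parameters, and to Eagles and Nagloo \cite{EN} for $\pain{II}$ with arbitrary parameter. These two papers also treat algebraic correspondences, which we do not.

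The commutative methods use special solutions, or points and curves on the space of initial conditions. These tools are not available in a skew field, which in addition has many inner automorphisms. We instead expand the transformation itself at $t=\infty$ in the Boutroux scaling \cite{Bou}. Its leading term is a translation of an elliptic pencil (compare \cite{KMNOY}), and an averaging argument shows that this term and the parameters determine all later terms. In the $D_6^{(1)}$ case a \emph{formal} transformation exists between any two parameter values. We show that it can be rational only if a certain ratio of Gamma functions is rational. The use of valuations in isomorphism problems for skew fields and Poisson fields is well established; see for example \cite{GZ}.

\section{Main results}

For a canonical pair with $[p,q]=\hbar\neq0$ we put $\{A,B\}=[A,B]/\hbar$. For $\hbar=0$ we use the Poisson bracket with $\{p,q\}=1$. A Hamiltonian $\h$ defines the evolution $dA/dt=\partial A/\partial t+\{\h,A\}$. We write $A\circ B=(AB+BA)/2$.

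The Okamoto, KNY and Filipuk--\.Zo\l\c{a}dek Hamiltonians are ordered as follows:
\begin{align*}
t\h^{\Ok}&=2(f\circ g)^2-2\eta_\infty t\,fgf-(1+2\theta_0)f\circ g+2\eta_0tg+(\theta_0+\theta_\infty)\eta_\infty tf, & [g,f]&=\hbar,\\
s\h^{\KNY}&=(q\circ p)^2-qpq+(a_1+a_2)\,q\circ p+sp-a_2q, & [p,q]&=\hbar,\\
t\h^{\FZ}&=\tfrac12(x\circ y)^2-\alpha tx+\beta tx^{-1}-\tfrac12\gamma t^2x^2+\tfrac12\delta t^2x^{-2}, & [y,x]&=4\hbar.
\end{align*}
The degenerate KNY Hamiltonians are
\[
sK_1=(q\circ p)^2+a_1\,q\circ p+sp+q,\qquad sK_2=(q\circ p)^2+q\circ p+q+sq^{-1}.
\]
The KNY systems have time $s$. The Jimbo--Miwa and Its--Prokhorov Hamiltonians are special cases of $\h^{\Ok}$ up to a function of $t$ \cite{FLS}. The next statement reduces to the transformations of \cite{FLS} at $\hbar=0$.

\begin{theorem}\label{thm:lift}
Let $\hbar\in\C$. The Okamoto system is equivalent to the Filipuk--\.Zo\l\c{a}dek system with $(\alpha,\beta,\gamma,\delta)=(-4\eta_\infty\theta_\infty,\,4\eta_0(1+\theta_0),\,4\eta_\infty^2,\,-4\eta_0^2)$ under
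\[
x=f,\qquad y=4g-2\eta_\infty t-(2\theta_0+1)f^{-1}+2\eta_0tf^{-2}.
\]
The KNY systems are equivalent to Filipuk--\.Zo\l\c{a}dek systems under $s=t^2$, $q=tx$ and
\[
\begin{array}{lll}
\h^{\KNY}: & 4tp=y+2t+(\frac\beta2-1)x^{-1}-2tx^{-2}, & (\alpha,\beta,\gamma,\delta)=(4a_2-4a_1,\,4-4a_1-4a_2,\,4,\,-4),\\[3pt]
K_1: & 4tp=y+(1-2a_1)x^{-1}-2tx^{-2}, & (\alpha,\beta,\gamma,\delta)=(-8,\,4-4a_1,\,0,\,-4),\\[3pt]
K_2: & 4tp=y-x^{-1}, & (\alpha,\beta,\gamma,\delta)=(-8,\,8,\,0,\,0).
\end{array}
\]
\end{theorem}

It therefore suffices to study $\h^{\FZ}$. Put $s=t^2$, $q=tx$, $r=s/q$ and $P=(x\circ y+1)/4$, so that $[P,q]=\hbar q$. Let $K$ be the algebraic closure of $\C(s)$, and let $F$ be the skew field generated by $q,P$ over the central subfield $K$, with bracket $\{P,q\}=q$. Let $\vartheta=s\,\partial/\partial s$ at fixed $q,P$. The evolution $s\,d/ds$ is the derivation
\[
D=\vartheta+\{h,\cdot\},\qquad h=P^2-U(q)-V(r),
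\]
of $F$, where $U=\alpha q/8+\gamma q^2/16$ and $V=-\beta r/8-\delta r^2/16$. Explicitly,
\begin{equation}\label{eq:motion}
Dq=2P\circ q,\qquad DP=qU'(q)-rV'(r).
\end{equation}
The substitution $\iota:(q,P,s)\mapsto(r,\frac12-P,s)$ exchanges $U$ and $V$. Using it and rescaling $q$ and $r$, we reach one of the \emph{normal forms}
\begin{equation}\label{eq:normal}
\begin{array}{lll}
D_6^{(1)}: & U=\frac14q^2+aq, & V=\frac14r^2+br,\\[3pt]
D_7^{(1)}: & U=\frac14q^2+aq, & V=r,\\[3pt]
D_8^{(1)}: & U=q, & V=r.
\end{array}
\end{equation}
In the first case the KNY parameters are $a_1=b-a+\frac12$ and $a_2=b+a+\frac12$.

Consider a second normal form, whose data are marked by tildes. A \emph{rational transformation} from the first system to the second, with \emph{multiplier} $\mu\in\C^\times$, is a triple $(\tilde q,\tilde P,\tilde s)\in F^\times\times F\times(K\setminus\C)$ such that $\tilde\hbar=\mu\hbar$ and
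\begin{equation}\label{eq:def}
\{\tilde P,\tilde q\}=\mu\tilde q,\qquad \lambda D\tilde q=2\tilde P\circ\tilde q,\qquad \lambda D\tilde P=\tilde q\,\tilde U'(\tilde q)-\tilde r\,\tilde V'(\tilde r).
\end{equation}
Here $\tilde r=\tilde s/\tilde q$ and $\lambda=\tilde s/\vartheta\tilde s$. The transformation is \emph{birational} if $\tilde q$ and $\tilde P$ generate $F$ over $K$.

\begin{remark}\label{rem:canonical}
For $\hbar\ne0$ the first condition in \eqref{eq:def} is just the commutation relation of the second system. For $\hbar=0$ it says that the symplectic forms agree up to a constant factor. We show after Lemma~\ref{lem:integrals} that this is automatic when $\tilde q,\tilde P$ are algebraically independent over $K$.
\end{remark}

The following involutions have multiplier $1$, and we call them \emph{elementary}. They are the known B\"acklund transformations \cite{Ok,OKSO,Nag,NY} written in our variables.
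\begin{itemize}
\item For $D_6^{(1)}$ and $D_8^{(1)}$: the map $\iota$. In the first case it exchanges $a$ and $b$.
\item For $D_6^{(1)}$ and $D_7^{(1)}$: the map $\sigma:(q,P,s,a)\mapsto(-q,P,-s,-a)$.
\item For $D_7^{(1)}$: the map $\pi$ given by
\[
\tilde q=-s\bigl((P+\tfrac q2+a)\circ q\bigr)^{-1},\quad \tilde P=\tfrac12-P-\tfrac12(q+\tilde q),\quad \tilde s=-s,\quad \tilde a=-a-\tfrac12.
\]
\item For $D_6^{(1)}$ and each pair of signs $\eta=(\eta_1,\eta_2)$: the map $R_\eta$ that fixes $s$ and $G_\eta=P+\frac12(\eta_1q-\eta_2r)$ and has
\begin{equation}\label{eq:R}
\tilde q=q+k_\eta\,q\bigl(G_\eta-\eta_2b+\tfrac{\hbar-1}2\bigr)^{-1},\qquad (\tilde a,\tilde b)=(a-\eta_1k_\eta,\;b-\eta_2k_\eta),
\end{equation}
where $k_\eta=\eta_1a+\eta_2b+\frac12$.
\end{itemize}
On the KNY parameters, $\sigma$ exchanges $a_1$ and $a_2$, $\iota$ sends $a_1$ to $1-a_1$, and
\begin{equation}\label{eq:Rpar}
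R_{-+}:a_1\mapsto-a_1,\quad R_{+-}:a_1\mapsto2-a_1,\quad R_{++}:a_2\mapsto-a_2,\quad R_{--}:a_2\mapsto2-a_2.
\end{equation}

\begin{theorem}\label{thm:main}
For a rational transformation between any two normal forms \eqref{eq:normal}, with arbitrary parameters and Planck constants, the following are equivalent:
\begin{enumerate}
\item[(1)] it is birational;
\item[(2)] its multiplier is $1$;
\item[(3)] it is a composition of elementary transformations.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
\textup{(a)} Two normal forms are birationally equivalent if and only if they have the same type, $\tilde\hbar=\hbar$, and
\begin{itemize}
\item for $D_6^{(1)}$: $(\tilde a_1,\tilde a_2)$ or $(\tilde a_2,\tilde a_1)$ lies in $(\pm a_1,\pm a_2)+\Z^2$, with independent signs;
\item for $D_7^{(1)}$: $\tilde a\in\pm a+\frac12\Z$.
\end{itemize}
\textup{(b)} The number of birational transformations from a normal form to itself with $\tilde s=s$ is $1$ for $D_7^{(1)}$ and $2$ for $D_8^{(1)}$. For $D_6^{(1)}$ it is $1$, $2$ or $4$ according as none, one or both of $a_1,a_2$ lie in $\frac12+\Z$.
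\end{corollary}

For example, if $\alpha+\beta$ and $\alpha-\beta$ are not in $8\Z$, then Theorem~\ref{thm:lift} gives the only birational transformation with $s=t^2$ between $\h^{\FZ}$ and the corresponding $\h^{\KNY}$.

The condition on the multiplier cannot be dropped, because the quadratic folding transformations \cite{TOS} survive quantisation.

\begin{proposition}\label{prop:fold}
The following are rational transformations with multiplier $2$.
\begin{enumerate}
\item[(a)] From $D_6^{(1)}$ with $a_1=a_2=\frac12$ to $D_8^{(1)}$: $\ \tilde q=q^2/4$, $\tilde P=P$, $\tilde s=s^2/16$.
\item[(b)] From $D_8^{(1)}$ to $D_6^{(1)}$ with $\tilde a_1=\tilde a_2=\hbar$, in the KNY variables of the latter:
\[
\tilde q=8t(q-r)^{-1}(P-\tfrac14),\qquad \tilde p=\frac12-\frac{q+r}{4t},\qquad \tilde s=16t.
\]
\end{enumerate}
\end{proposition}

By Corollary~\ref{cor:main}, the target of (b) is equivalent to the source of (a) exactly when $\hbar\in\frac12+\Z$. For these $\hbar$ we obtain a transformation with multiplier $4$ between two systems of type $D_8^{(1)}$, by a composition that is impossible at $\hbar=0$. We do not classify the transformations with $\mu\ne1$.

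\section{Proofs}

\subsection{The explicit transformations}\label{sec:explicit}

We use the identities $(q\circ p)\circ q=qpq$ and $(q\circ p)\circ q^{-1}=p$, valid for any canonical pair.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
In the Okamoto case, expanding $(x\circ y)^2$ gives
\[
\h^{\FZ}=4\h^{\Ok}+2\eta_\infty x+2\eta_0x^{-1}
\]
up to a function of $t$. The bracket of the pair $(f,g)$ is four times that of $(x,y)$. In the latter bracket, the last two terms generate the derivation $x\mapsto0$, $y\mapsto-2\eta_\infty+2\eta_0x^{-2}$. This is the difference between $\partial/\partial t$ at fixed $(f,g)$ and at fixed $(x,y)$, so the two evolutions agree.

For the KNY cases, note that $\h^{\FZ}$ gives $t\,dx/dt=(x\circ y)\circ x$ and $t\,d(x\circ y)/dt=\alpha q+\beta r+\gamma q^2+\delta r^2$, which is \eqref{eq:motion}. Let $\varphi=c_1q+c_0+c_2r$ with constant $c_i$, and put $N=P+\varphi$ and $p=q^{-1}\circ N$. Then $\{p,q\}=1$ and $N=q\circ p$. Since $\vartheta N=\{c_2r,N\}$, the Hamiltonian in the variables $(q,p)$ is given by
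\[
s\h=(N-\varphi)^2-U-V+c_2r.
\]
The choices $\varphi=\frac12(q-r)-b-\frac12$, $\varphi=-\frac12(a_1+r)$ and $\varphi=-\frac12$ give the stated formulas for $p$. Up to functions of $s$, they give $\h^{\KNY}$, $K_1$ and $K_2$.
\end{proof}

We next check the elementary transformations. For $\sigma$ and $\iota$ this follows from \eqref{eq:motion} and $Dr=(1-2P)\circ r$. In KNY variables $R_{++}$ reads $\tilde q=q+a_2p^{-1}$, $\tilde p=p$. It preserves the form of $\h^{\KNY}$ because $\tilde q\circ p=q\circ p+a_2$ and
\begin{equation}\label{eq:qpq}
qpq+a_2q=qp\tilde q=\tilde qp\tilde q-a_2\tilde q.
\end{equation}
The other $R_\eta$ are its conjugates under $(q,r,a,b)\mapsto(\eta_1q,\eta_2r,\eta_1a,\eta_2b)$, and these sign changes are compositions of $\sigma$ and $\iota$. For $\pi$, put $N=P+\frac q2+a$ and $M=N\circ q$. Then $h=(N-a)^2-M-r$ and
\[
DN=M-r,\qquad Dr=s+(1+2a-2N)\circ r,\qquad DM=-s+(2N-2a)\circ M.
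\]
The map $\pi$ is $(N,M,r,s,a)\mapsto(-N,r,M,-s,-a-\frac12)$. It preserves these equations and the relations $\{N,M\}=M$, $\{N,r\}=-r$.

\begin{proof}[Proof of Proposition~\ref{prop:fold}]
In (a) we have $a=b=0$ and $\lambda=\frac12$, and \eqref{eq:def} follows from $D(q^2)=4P\circ q^2$ and $DP=\frac12(q^2-r^2)$. In (b), $\tilde q$ and $\tilde p$ depend only on $x=q/t$ and $P$, and $\{\tilde p,\tilde q\}=2$. On such elements $D=\{h_0,\cdot\}$ with $h_0=(P-\frac14)^2-q-r$. Hence $\tilde s\,d/d\tilde s=2D$ is generated by $4h_0$ in the bracket of the new pair. Substituting $P-\frac14=\frac18(x-x^{-1})\tilde q$ gives
\[
4h_0=\tilde p(\tilde p-1)\tilde q^2+\hbar(1-2\tilde p)\tilde q+\tilde s\tilde p-8t.
\]
As $[\tilde p,\tilde q]=2\hbar$, this is $\tilde s\h^{\KNY}$ with $\tilde a_1=\tilde a_2=\hbar$, up to a function of $t$.
\end{proof}

\subsection{Expansion at infinity}

Put $e_1=2/\deg U$, $e_2=2/\deg V$ and $e=e_1+e_2$. Thus $e=2,3,4$ for the three types. Set
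\[
\eps=s^{-1/e},\qquad u=\eps^{e_1}q,\qquad v=\eps P.
\]
Then $\eps^2h=E+\eps E_1$ with $E=v^2-W(u)$, where $W$ and $E_1$ are as follows.
\[
\begin{array}{c|c|c|c|c}
&W&E_1&\text{Weierstrass form}&\text{singular fibres}\\\hline
D_6^{(1)}&\frac14(u^2+u^{-2})&-au-bu^{-1}&w^2=(z+4E)(z^2-4)&I_2^*,\ 2I_2\\[2pt]
D_7^{(1)}&\frac14u^2+u^{-1}&-au&w^2=z^3+Ez^2+\frac14&I_3^*,\ 3I_1\\[2pt]
D_8^{(1)}&u+u^{-1}&0&w^2=z^3+Ez^2+z&I_4^*,\ 2I_1
\end{array}
\]
The commutative field $L=\C(u,v)$ is the function field of the elliptic curve $\mathcal E:v^2=E+W(u)$ over $\C(E)$. The Weierstrass coordinates $(z,w)$ are, respectively, $(2u^2+4uv,\,2u(z+4E))$, $(1/u,\,v/u)$ and $(u,\,uv)$. The fibre $I_e^*$ lies over $E=\infty$, where the $j$-invariant has a pole of order $e$.

These are rational elliptic surfaces with root lattices $D_6\oplus A_1^2$, $D_7$ and $D_8$. By the table of Oguiso and Shioda \cite{OS}, the group $\mathcal E(\C(E))$ is, respectively, $(\Z/2)^2$, infinite cyclic with a generator of height $\frac14$, and $\Z/2$. In the second case $Q=(0,\frac12)$ is a generator. Indeed, $2Q=(-E,-\frac12)$ is disjoint from the zero section, so it has height at most $2$ by the height formula \cite{Shi}. Hence $Q$ has height at most $\frac12$.

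Give $L$ the Poisson bracket with $\langle v,u\rangle=u$, and put
\[
X=\langle E,\cdot\rangle=2uv\,\partial_u+uW'(u)\,\partial_v,\qquad Y=\langle E_1,\cdot\rangle-\tfrac1e(e_1u\partial_u+v\partial_v).
\]
The kernel of $X$ is $\C(E)$. On $\mathcal E$, the vector field $X$ is dual to the holomorphic form $\tau=du/(2uv)$. For a continuous family of cycles on the fibres let $I(E)=\oint v\,du/u$, so that $I'=\oint\tau$. Since $YE=X(e_1v/e-E_1)-2v^2/e$, we have
\begin{equation}\label{eq:average}
\oint(YE)\,\tau=-I/e.
\end{equation}

\begin{lemma}\label{lem:periods}
\textup{(a)} There is $\kappa\in\C(E)^\times$ such that $I''=\kappa I$ for all cycles. If $f_0,f_1\in\C(E)$ and $f_0I+f_1I'=0$ for all cycles, then $f_0=f_1=0$.

\textup{(b)} If $S$ is a derivation of $L$ over $\C$ with $[X,S]=gX$ and $g\in L$, then $SE\in\C(E)$ and $\oint g\tau=(SE)\,I''$.
\end{lemma}

\begin{proof}
(a) On each fibre $d(B/v)=(v-\Delta v^{-3})\,du/u$, where in the three cases
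\[
(B,\Delta)=\Bigl(\frac{u^2-u^{-2}}4,\ E^2-\frac14\Bigr),\quad \Bigl(\frac{u^2}4-\frac{9u}{8E}-\frac2u,\ E^2+\frac{27}{16E}\Bigr),\quad \Bigl(2u-\frac2u,\ E^2-4\Bigr).
\]
Integrating gives $I+4\Delta I''=0$. Since $j$ is not constant, two cycles forming a homology basis give linearly independent solutions of this equation. Their Wronskian is nonzero, which proves the second claim.

(b) Applying the relation to $E$ gives $X(SE)=0$. The Lie derivative of $\tau$ along $S$ takes the value $-\tau([S,X])=g$ on $X$, so it restricts to $g\tau$ on the fibres. Finally, the flow of $S$ maps fibres to fibres and moves $E$ with velocity $SE$.
\end{proof}

Let $\mathcal L=\bigcup_l L((\eps^{1/l}))$, with the Moyal product
\begin{equation}\label{eq:moyal}
f\star g=\sum_{i,j\ge0}\frac{(-1)^j}{i!\,j!}\Bigl(\frac{\hbar\eps}2\Bigr)^{i+j}\bigl(\partial_v^i(u\partial_u)^jf\bigr)\bigl(\partial_v^j(u\partial_u)^ig\bigr).
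\end{equation}
This is a skew field in which leading coefficients multiply as in $L$. We write $\ord$ for the order in $\eps$, and we usually omit the star. Fix an embedding of $K$ into the Puiseux series in $\eps$. Since $v\star u-u\star v=\hbar\eps u$, and the monomials $u^i\star v^j$ have linearly independent leading coefficients, $F$ embeds in $\mathcal L$.

For $f,g\in L$ we have $\{f,g\}=\eps\langle f,g\rangle+O(\eps^3)$. The derivation $\vartheta$ extends to $\mathcal L$ as $-\frac1e(\eps\partial_\eps+e_1u\partial_u+v\partial_v)$. Hence $D$ extends too, and
\begin{equation}\label{eq:D}
\eps D=X+\eps\bigl(Y-\tfrac1e\,\eps\partial_\eps\bigr)+O(\eps^2).
\end{equation}
By \eqref{eq:motion}, the error term vanishes on $u$ and $v$.

\begin{lemma}\label{lem:integrals}
If $f\in\mathcal L$ and $Df=0$, then $f\in\C$.
\end{lemma}

\begin{proof}
Let $\eps^\rho f_0$ be the leading term of $f\neq0$, and let $f_1$ be the coefficient of $\eps^{\rho+1}$. By \eqref{eq:D}, $f_0\in\C(E)$ and $Xf_1+f_0'\,YE-\rho f_0/e=0$. Integrating against $\tau$ gives $f_0'I+\rho f_0I'=0$. So $\rho=0$ and $f_0\in\C$. The same argument applied to $f-f_0$ shows that $f=f_0$.
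\end{proof}

For $\hbar=0$, the last two equations in \eqref{eq:def} give $D(\{\tilde P,\tilde q\}/\tilde q)=0$. This proves the claim in Remark~\ref{rem:canonical}.

\subsection{The leading term of a transformation}

\begin{lemma}\label{lem:leading}
A birational transformation has multiplier $1$. A rational transformation with multiplier $1$ relates systems of the same type, and after composition with elementary transformations it satisfies
\begin{equation}\label{eq:near}
\tilde s=s,\qquad \ord(\eps^{e_1}\tilde q-u)>0,\qquad \ord(\eps\tilde P-v)>0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the change of time.} Expand elements of $F$ in $K(q)((P^{-1}))$. The degree in $P$ satisfies $\deg\{f,g\}\le\deg f+\deg g-1$ and $\deg Df\le\deg f+1$. So the first equation in \eqref{eq:def} gives $\deg\tilde P\ge1$, and the second gives $\deg\tilde P\le1$. Write $\tilde P=P_0(q)P+\cdots$ and $\tilde q=q_0(q)P^n+\cdots$, and put $\ell=qq_0'/q_0$. The top coefficients of the same two equations give
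\[
P_0\ell-nqP_0'=\mu,\qquad P_0=\lambda\ell.
\]
The function $\ell$ is regular at $q=0$, and its value there is an integer $m$. Setting $q=0$ gives
\begin{equation}\label{eq:mu}
\mu=\lambda m^2.
\end{equation}
Thus $\lambda$ is constant. As $\tilde s$ is algebraic, $\lambda$ is rational and $\tilde s=c\,\eps^{-e/\lambda}$ with $c\in\C^\times$.

\emph{Step 2: the scaling.} In $\mathcal L$ we have $\ord\{f,g\}\ge\ord f+\ord g+1$ and $\ord Df\ge\ord f-1$. As before, this gives $\ord\tilde P=-1$. Let $\eps^{-1}\bar v$ and $\eps^{-i}\bar u$ be the leading terms of $\tilde P$ and $\tilde q$. Then
\begin{equation}\label{eq:lead}
\langle\bar v,\bar u\rangle=\mu\bar u,\qquad \lambda X\bar u=2\bar u\bar v.
\end{equation}
In particular $\bar u$ is not constant on $\mathcal E$, so leading terms of different powers of $\tilde q$ cannot cancel in the third equation of \eqref{eq:def}. The left side of that equation has order at least $-2$. Hence
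\[
i\le\tilde e_1,\qquad e/\lambda-i\le\tilde e_2,\qquad \lambda X\bar v=\bar u\,\overline W{}'(\bar u).
\]
Here $\overline W(u)$ consists of the top monomial of $\tilde U(u)$ if the first inequality is an equality, and of the top monomial of $\tilde V(c/u)$ if the second is.

The function $\bar v^2-\overline W(\bar u)-\lambda\mu E$ has zero bracket with both $\bar u$ and $\bar v$, which are algebraically independent by \eqref{eq:lead}. Therefore
\begin{equation}\label{eq:curve}
\bar v^2=\lambda\mu E+c_0+\overline W(\bar u),\qquad c_0\in\C.
\end{equation}
The function $\bar u$ has a zero and a pole on the complete curve $\mathcal E$. At both points $\bar v=\lambda X\bar u/(2\bar u)$ has a pole, because $X$ vanishes nowhere on $\mathcal E$. So both monomials occur in $\overline W$. We conclude that $i=\tilde e_1$ and $\lambda=e/\tilde e$.

\emph{Step 3: the multiplier.} Suppose that the transformation is birational. Every element of $F$ is then a quotient of polynomials in $\tilde q,\tilde P$ over $K$. Taking leading coefficients gives $L=\C(\bar u,\bar v)$. So $\mathcal E$ is isomorphic over $\C(E)$ to the curve \eqref{eq:curve}, whose $j$-invariant has a pole of order $\tilde e$ at infinity. Hence $\tilde e=e$, $\lambda=1$ and $\mu=m^2$. Applying this to the inverse transformation shows that $1/\mu$ is also an integer. So $\mu=1$.

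\emph{Step 4: normalisation.} Now assume only that $\mu=1$. By \eqref{eq:mu}, $m^2=\tilde e/e\le2$. So the types agree, $\lambda=1$ and $\tilde s=cs$. The pair $(\bar u,\bar v)$ defines a nonconstant map from $\mathcal E$ to the curve \eqref{eq:curve}. Isogenous elliptic curves have the same places of bad reduction \cite[VII.7.2]{Sil}. For \eqref{eq:curve} the finite ones are given, in the three cases, by
\[
(E+c_0)^2=c^2/4,\qquad (E+c_0)^3=-27c^2/16,\qquad (E+c_0)^2=4c.
\]
For $\mathcal E$ they are given by the same equations with $c_0=0$, $c=1$. Hence $c_0=0$ and $c=\pm1$, and $c=1$ for $D_8^{(1)}$. Composing with $\sigma$ if necessary, we may assume that $c=1$.

Then $(\bar u,\bar v)$ is a self-map of $\mathcal E$ that preserves $\tau$, by \eqref{eq:lead}. So it is the translation by a point of $\mathcal E(\C(E))$. It remains to realise generators of this group by compositions of elementary transformations with $\tilde s=s$.

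The leading term of $\iota$ is $(1/u,-v)$, which suffices for $D_8^{(1)}$. For $D_6^{(1)}$ we also have $(\sigma\iota)^2$, with leading term $(-u,v)$. For $D_7^{(1)}$, the map $\pi$ followed by $\sigma$ has $1/\bar u=u(v+u/2)$. This vanishes at the origin $u=0$ of $\mathcal E$, so the translation is by $\pm Q$.
\end{proof}

\subsection{Formal transformations}

Fix the type and $\hbar$. A \emph{formal transformation} is a pair $\tilde u=\eps^{e_1}\tilde q$, $\tilde v=\eps\tilde P$ in $\mathcal L$ that satisfies \eqref{eq:near}, and satisfies \eqref{eq:def} with $\mu=1$.

Suppose that such a pair lies in $L((\eps^{1/l}))$. The substitution $(u,v)\mapsto(\tilde u,\tilde v)$ is a homomorphism on polynomials over $\C((\eps^{1/l}))$, and it preserves leading terms. So it extends to their quotients, and then by continuity to an automorphism $\psi$ of $L((\eps^{1/l}))$ such that $\psi-1$ raises the order. The equations of motion say that $\psi\tilde D=D\psi$, where $\tilde D$ is the derivation with the target parameters.

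\begin{lemma}\label{lem:unique}
Between two given parameter values there is at most one formal transformation. Its components lie in $L[[\eps]]$.
\end{lemma}

\begin{proof}
If $\psi_1\ne\psi_2$ are two such transformations, then $d=\log(\psi_1\psi_2^{-1})$ is a nonzero continuous derivation. It kills $\eps$, raises the order and commutes with $D$. Let $A=\sum_{i\ge\rho}\eps^iA_i$ be the series of derivations of $L$ with $Au=du$ and $Av=dv$. Here $\rho>0$ and $A_\rho\ne0$.

For $f=u^j$ and for $f=u\circ v$, the Leibniz expansion of $df$ is invariant under reversal of products. The first-order terms of \eqref{eq:moyal} therefore cancel, and $df=Af+O(\eps^{\rho+2})$. Now apply $[\eps D,d]=0$ to $u$ and $v$, and use \eqref{eq:D}. The coefficients of $\eps^\rho$ and $\eps^{\rho+1}$ give
\[
[X,A_\rho]=0,\qquad [X,A_{\rho+1}]+[Y,A_\rho]-\frac\rho eA_\rho=0.
\]
By Lemma~\ref{lem:periods}, the first equation implies $A_\rho E=0$. So $A_\rho=fX$, and $Xf=0$ shows that $f\in\C(E)$. With $S=A_{\rho+1}-fY$, the second equation becomes
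\[
[X,S]=\Bigl(\frac\rho ef-f'\,YE\Bigr)X.
\]
Lemma~\ref{lem:periods}(b) and \eqref{eq:average} give $\rho fI'+f'I=e\kappa(SE)I$. By Lemma~\ref{lem:periods}(a), $\rho f=0$, a contradiction.

By uniqueness, a formal transformation is invariant under $\eps^{1/l}\mapsto\omega\eps^{1/l}$ whenever $\omega^l=1$. This proves the second claim.
\end{proof}

\begin{lemma}\label{lem:D7}
For type $D_7^{(1)}$, every formal transformation has $\tilde a=a$.
\end{lemma}

\begin{proof}
Write $\tilde u=u+\eps Au+O(\eps^2)$ and $\tilde v=v+\eps Av+O(\eps^2)$, where $A$ is a derivation of $L$. To first order, \eqref{eq:def} says that $A$ preserves the Poisson bracket and that $[X,A]=(a-\tilde a)\langle u,\cdot\rangle$. The first property gives $[X,A]=-\langle AE,\cdot\rangle$. Hence $AE=(\tilde a-a)u+c$ with $c\in\C$.

The first property also says that the rational form $\bigl((Av)\,du-(Au)\,dv\bigr)/u$ is closed. Its restriction to a fibre is $(AE)\tau$, so $\oint(AE)\tau$ does not depend on $E$. On the cycle $|u|=1$, as $E\to\infty$,
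\[
\oint\tau=\pi \mathrm i\,E^{-1/2}\bigl(1+O(E^{-1})\bigr),\qquad \oint u\tau=-\frac{\pi \mathrm i}2E^{-3/2}\bigl(1+O(E^{-1})\bigr).
\]
This forces $c=0$ and $\tilde a=a$.
\end{proof}

\subsection{The obstruction in the generic case}

\begin{lemma}\label{lem:D6}
If a formal transformation of type $D_6^{(1)}$ has its components in $F$, then $\tilde a_i\in\pm a_i+2\Z$ for $i=1,2$.
\end{lemma}

\begin{proof}
Conjugation by $\sigma$ preserves \eqref{eq:near} and exchanges $a_1$ with $a_2$. So it suffices to treat $a_2$.

\emph{Step 1: interpolation.} Let $T_1$ be $R_{-+}$ followed by $R_{+-}$, and let $T_2$ be $R_{++}$ followed by $R_{--}$. By \eqref{eq:Rpar}, $T_i$ adds $2$ to $a_i$. For $n=(n_1,n_2)\in\Z_{\ge0}^2$, let $(u_n,v_n)$ be obtained from $(u,v)$ by applying $T_1$ $n_1$ times and then $T_2$ $n_2$ times.

By \eqref{eq:R}, each $R_\eta$ changes $u$ and $v$ by $\eps$ times an expression in the current variables and parameters. The only elements inverted in this expression have order $0$ and leading coefficient $u$ or $v+\frac12(\eta_1u-\eta_2/u)$, whatever the step. So the coefficient of $\eps^j$ in the increment under $T_i$ is a fixed polynomial over $L$ in the current parameters, the current coefficients of order less than $j$, and their derivatives. By induction on $j$ and summation over the steps, all coefficients of $u_n$ and $v_n$ lie in $L[n_1,n_2]$.

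This defines $(u_n,v_n)$ for all $n\in\C^2$. At each order, the equations \eqref{eq:def} with target parameters $a_i+2n_i$ are polynomial identities in $n$, so they remain true. By Lemma~\ref{lem:unique}, the given transformation equals $(u_n,v_n)$ with $2n_i=\tilde a_i-a_i$.

\emph{Step 2: restriction to a component of a singular fibre.} The function $\xi=v+\frac12(u-u^{-1})$ is a factor of $E+\frac12$, and $[\xi,u]=\hbar\eps u$. Let $\mathcal M=\C(u)((\xi))((\eps))$, with the product \eqref{eq:moyal} in which $\xi$ replaces $v$. The substitution $v=\xi-\frac12(u-u^{-1})$ extends, first to quotients of polynomials and then by continuity, to an embedding $L((\eps))\to\mathcal M$. This embedding is linear and preserves the order, so it preserves polynomial dependence on $n$.

Give the term $\varphi(u)\xi^i\eps^j$ the weight $i+j$. The product is homogeneous for this weight. So the projection $\pr$ onto weight zero is a ring homomorphism on the series that have no terms of negative weight. Its image is the skew field
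\[
\mathcal M_0=\C(u)((G^{-1})),\qquad G=\xi/\eps=G_{++}.
\]
Let $\mathcal S$ be the ring of series whose terms have $i+j\ge0$ and $j\ge0$, and let $\mathfrak m\subset\mathcal S$ be the ideal where $j>0$. By the geometric series, an element of $\mathcal S$ is invertible in $\mathcal S$ if its coefficient of $\eps^0$ is a unit of $\C(u)[[\xi]]$.

We claim that after any sequence of maps $R_\eta$, the current values $u^*,G^*$ of $u,G$ satisfy $u^*\in u+\mathfrak m$ and $G^*\in G+\mathcal S$. We prove this by induction, and at the same time follow $\hat u=\pr u^*$ and $\hat G=\pr G^*$.

The map $R_{++}$ fixes $G^*$. Since $G^{-1}\in\mathfrak m$, we have $(G^*+c)^{-1}\in\mathfrak m$ for every constant $c$. So the claim is preserved, and in terms of the current parameters
\begin{equation}\label{eq:plus}
\hat u\mapsto\hat u+a_2\hat p^{-1},\qquad \hat p\mapsto\hat p,\qquad\text{where }\ \hat p=\hat u^{-1}\circ(\hat G-b-\tfrac12).
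\end{equation}

For the other three $\eta$, the current value of $G_\eta$ is $G^*+\chi(u^*)/\eps$, where
\[
\chi(u)=\tfrac12\bigl((\eta_1-1)u-(\eta_2-1)u^{-1}\bigr)\ne0.
\]
Thus $\eps(G_\eta+c)$ is a unit of $\mathcal S$ with projection $\chi(\hat u)$. By \eqref{eq:R}, the increment of $u^*$ is $\eps$ times an element of $\mathcal S$ with projection $k_\eta\hat u/\chi(\hat u)$. As $G_\eta$ is fixed, the increment of $G^*$ is minus that of $\chi(u^*)/\eps$, and so lies in $\mathcal S$. The claim is again preserved, and
\begin{equation}\label{eq:others}
\hat u\mapsto\hat u,\qquad \hat G\mapsto\hat G-k_\eta\,\hat u\chi'(\hat u)/\chi(\hat u).
\end{equation}

\emph{Step 3: solving the projected recursion.} Put
\[
Z=\hat u^{-1}\circ(\hat G-b-\tfrac12)-\hat u\circ(\hat G+a)=\hat p-\hat u\hat p\hat u-a_2\hat u,\qquad \Xi(\hat u)=\frac{1+\hat u}{1-\hat u}.
\]
The element $Z$ is the same at every step. For \eqref{eq:plus} this is the identity \eqref{eq:qpq}. In \eqref{eq:others}, the increment $J$ of $\hat G$ equals $-k_\eta$, $k_\eta$ and $k_\eta(1+\hat u^2)/(1-\hat u^2)$ for $\eta=(-,+)$, $(+,-)$ and $(-,-)$. The increment of $Z$ is then
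\[
(\hat u^{-1}-\hat u)J+k_\eta(\eta_2\hat u^{-1}+\eta_1\hat u)=0.
\]
From $[\hat p,\hat u]=\hbar$ we get $Z\,\Xi(\hat u)=\Xi(\hat u)(Z+2\hbar)$ and
\[
\bigl((1\pm\hat u)\hat p\pm a_2\bigr)(1\mp\hat u)=Z\pm(a_2-\hbar).
\]
Hence \eqref{eq:plus} sends $\Xi(\hat u)$ to
\[
(Z+a_2-\hbar)\,\Xi(\hat u)\,(Z-a_2+\hbar)^{-1}=\Xi(\hat u)\,\frac{\zeta+a_2/2}{\zeta-a_2/2},\qquad \zeta=\frac{Z+\hbar}2,
\]
while \eqref{eq:others} fixes $\Xi(\hat u)$. Let $\nu$ be half the initial value of $a_2$. For $n\in\Z_{\ge0}^2$ we have shown that $\Xi(u_n)\in\mathcal S$ and
\begin{equation}\label{eq:Phi}
\pr\Xi(u_n)=\Xi(u)\,\Phi_n(\zeta),\qquad \Phi_n(\zeta)=\prod_{j=0}^{n_2-1}\frac{\zeta+\nu+j}{\zeta-\nu-j}.
\end{equation}
The product satisfies
\begin{equation}\label{eq:gamma}
\frac{\Phi_n(\zeta+1)}{\Phi_n(\zeta)}=\frac{(\zeta+\nu+n_2)(\zeta+1-\nu-n_2)}{(\zeta+\nu)(\zeta+1-\nu)}.
\end{equation}
Taking logarithms shows that the coefficients of $\Phi_n\in1+\zeta^{-1}\C[[\zeta^{-1}]]$ are polynomials in $n_2$. This defines $\Phi_n$ for complex $n$; it is the Stirling series of a ratio of Gamma functions. The inclusion $\Xi(u_n)\in\mathcal S$, the first equation in \eqref{eq:Phi} and equation \eqref{eq:gamma} are, coefficient by coefficient, polynomial identities in $n$. So they hold for all $n\in\C^2$.

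\emph{Step 4: rationality.} Take $n$ as at the end of Step 1, so that $\Xi(u_n)\in F$. Then $B\,\Xi(u_n)=C$, where $B\ne0$ and $C$ are polynomials in $u,\xi$ with Puiseux series in $\eps$ as coefficients. After separating exponents modulo $\Z$ and multiplying by a power of $\eps$, we may assume that $B,C\in\mathcal M$ and that the lowest weight in $B$ is zero. Then
\[
(\pr B)\,\Xi(u)\,\Phi_n(\zeta)=\pr C,
\]
where $\pr B\ne0$ and $\pr C$ are polynomials in $u$ and $G$. So $\Phi_n(\zeta)$ lies in the skew subfield of $\mathcal M_0$ generated by $u$ and $G$.

This subfield is also generated by $\Xi=\Xi(u)$ and $\zeta$, which satisfy $\zeta\Xi=\Xi(\zeta+\hbar)$. Hence there are polynomials $B_i$, not all zero, and $C_i$ such that
\[
\sum_i\Xi^i\bigl(B_i(\zeta)\Phi_n(\zeta)-C_i(\zeta)\bigr)=0.
\]
Since $\zeta$ has degree one in $G$, each element of $\mathcal M_0$ has a unique expansion $\sum_j\varphi_j(u)\zeta^{-j}$. The powers of $\Xi$ are linearly independent over $\C$, so $B_i\Phi_n=C_i$ for every $i$. Thus $\Phi_n$ is a rational function.

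It follows that the left side of \eqref{eq:gamma} has equally many zeros and poles in each class of $\C/\Z$. Therefore $\nu+n_2\in\pm\nu+\Z$, that is, $\tilde a_2\in\pm a_2+2\Z$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (3) implies (1), and (1) implies (2) by Lemma~\ref{lem:leading}. Assume (2). Since the elementary transformations are involutions, Lemma~\ref{lem:leading} allows us to assume \eqref{eq:near}. For $D_8^{(1)}$ there are no parameters, and for $D_7^{(1)}$ they agree by Lemma~\ref{lem:D7}. In both cases the transformation is the identity by Lemma~\ref{lem:unique}. For $D_6^{(1)}$, Lemma~\ref{lem:D6} and \eqref{eq:Rpar} provide a composition of maps $R_\eta$ with the same target parameters. This composition satisfies \eqref{eq:near}, so it equals the given transformation by Lemma~\ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
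Part (a) describes the orbits of the parameters under the elementary transformations. For (b), Lemma~\ref{lem:unique} shows that a self-transformation with $\tilde s=s$ is determined by its leading translation of $\mathcal E$. We find which translations occur.

For $D_8^{(1)}$ both do. For $D_7^{(1)}$, the map $\pi$ followed by $\sigma$ realises a generator and adds $\frac12$ to $a$. By Lemma~\ref{lem:D7}, only the zero translation occurs. For $D_6^{(1)}$, the four translations are realised by the group generated by $\iota$ and $(\sigma\iota)^2$. Its elements replace $a_i$ by $1-a_i$ for $i$ in an arbitrary subset of $\{1,2\}$. By Lemma~\ref{lem:D6} and \eqref{eq:Rpar}, the corresponding translation occurs exactly when $1-a_i\in\pm a_i+2\Z$ for all $i$ in that subset. This condition means that $a_i\in\frac12+\Z$.
\end{proof}

\end{document}
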